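# Optimal trade-off between time and accuracy for ground states of two-dimensional continuous-spin glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ground states of two-dimensional *XY* and Heisenberg spin glasses are usually sought with heuristics that give no guarantee and whose effort has been found to grow exponentially with the number of spins. Here a deterministic algorithm with a certified error is given for $O(n)$ spins on the $L\times L$ lattice, together with matching lower bounds. Relative accuracy $\varepsilon$ is reached in time $2^{O(1/\varepsilon)}$ per spin. For $b\ge 25\log_2L$ bits of the energy, the cost is $2^{\Theta(L\min(b,L))}$. The lower bounds assume the exponential time hypothesis at high accuracy and its gap version at low accuracy. In particular, exact solution requires time $2^{\Omega(L^2)}$ for every $n\ge2$. The planarity that makes the Ising problem polynomial then gains at most a constant factor in the exponent.

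## I. Introduction

A frustrated magnet has a great many metastable states, and its zero-temperature properties depend on singling out the lowest of them. For Ising spins the cost of doing so is well understood. On a planar graph in zero field the search is a matching problem and takes polynomial time [1], while a field or a third dimension makes it NP-hard [2]. For continuous spins there is a second parameter. The ground-state energy is in general irrational, and the effort depends on the accuracy demanded as well as on the system size.

Consider the Edwards-Anderson Hamiltonian

$$
\mathcal H=-\sum_{\langle ij\rangle}J_{ij}\,\mathbf S_i\cdot\mathbf S_j,\qquad \mathbf S_i\in\mathbb R^n,\quad |\mathbf S_i|=1, \tag{1}
$$

on a square lattice of $N=L^2$ sites with free boundaries. The couplings are integers of at most $\tau$ bits, which covers rational couplings after rescaling. Throughout, $n\ge2$ is fixed, constants may depend on $n$, and logarithms are binary.

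Let $E_0=\min\mathcal H$ and $W=\sum|J_{ij}|$. One can satisfy all horizontal bonds and then reverse whole rows until the vertical bonds contribute at most zero, or do the same with the directions exchanged. Hence $W/2\le|E_0|\le W$, and an error $\varepsilon W$ is a relative error of order $\varepsilon=2^{-b}$.

Weigel [3] attacked this problem with genetic embedded matching (GEM), which combines exact minimization of embedded Ising variables with a genetic algorithm. GEM finds numerically exact ground states of the bimodal *XY* model with high reliability up to about $L=30$. It provides no certificate, and its mean effort was fitted by $\exp[(L/L_0)^2]$ with $L_0\approx8.5$. That paper attributed this growth to the presumed hardness of the problem and left the complexity undetermined.

Rigorous work since then has taken two directions. For algorithms, Bansal, Bravyi and Terhal [4] approximate Ising ground states on the lattice in time $O(N4^{1/\varepsilon})$. Brandão and Harrow [5] treat product states on planar graphs, and Bienstock and Muñoz [6] treat polynomial optimization at small treewidth. With a uniform discretization of the sphere, such decompositions give a cost $2^{O(\varepsilon^{-1}\log(1/\varepsilon))}$ per spin for (1).

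For hardness, Kallaugher *et al.* [7] proved NP-hardness for $n=3$, and Piddock [8] proved hardness of approximation for every $n$, both on unrestricted graphs. Del Pia and Khajavirad [9] showed that box-constrained quadratic programs are NP-hard already at treewidth two. These results do not fix the exponent for (1). Nor would the usual layout of a formula on a grid, with one bit per wire, since it yields no more than $2^{\Omega(L)}$.

The exponent turns out to be

$$
\Phi(L,\varepsilon)=\begin{cases}
1/\varepsilon, & \varepsilon\ge 1/L,\\
L\log\dfrac{2}{\varepsilon L}, & 2^{-L}\le\varepsilon<1/L,\\
L^2, & \varepsilon<2^{-L},
\end{cases} \tag{2}
$$

up to a factor $O(\log L)$ that remains open for $L^{-25}<\varepsilon<1/L$.

**Theorem 1.** *A deterministic algorithm finds rational unit spins with $\mathcal H\le E_0+\varepsilon W$ in time $N\,2^{O(\Phi)}\,\mathrm{poly}(\tau,b,\log N)$, for every choice of couplings.*

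The lower bounds are reductions from 3-SAT. The exponential time hypothesis (ETH) implies that formulas with $m$ clauses cannot be decided in time $2^{o(m)}$ [10].

**Theorem 2.** *There is $\kappa>0$ such that, for large $L$ and $25\log L\le b\le L$, any formula with at most $\kappa Lb$ clauses can be converted in polynomial time into an $L\times L$ sample with $O(b)$-bit couplings, for which an estimate of $E_0$ within $2^{-b}W$ decides satisfiability.*

*Under ETH, therefore, $b$ bits cannot be computed in time $2^{o(Lb)}$, for any polynomial-time computable $b(L)$ in this range with $b(L+1)=O(b(L))$. In particular, the exact problem cannot be solved in time $2^{o(L^2)}$.*

Gap-ETH [11] asserts that, for some $\rho>0$, time $2^{o(m)}$ does not suffice to distinguish satisfiable formulas from those in which every assignment violates $\rho m$ clauses. By the linear-size reduction of Ref. [12], each variable may be assumed to occur in at most a constant number $\Delta$ of clauses.

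**Theorem 3.** *Under Gap-ETH, $E_0$ cannot be estimated within $\varepsilon W$ in time $2^{o(\min(L,1/\varepsilon))}\mathrm{poly}(L)$, even for $J_{ij}\in\{0,\pm1\}$.*

Section II presents the algorithm. Section III shows how linear equations with many-digit coefficients can be embedded into continuous spins, which is the main step. Section IV derives the lower bounds and compares them with GEM, and Sec. V concludes.

## II. Multiscale dissection

### A. Rounding a ground state

Put $w_i=\sum_j|J_{ij}|$, so that $\sum_iw_i=2W$. Rounding a ground state costs energy only in second order.

**Lemma 1.** *If $\{\mathbf S_i^*\}$ is a ground state and $\{\mathbf S_i\}$ is any configuration, then $\mathcal H(\mathbf S)-E_0\le\sum_iw_i|\mathbf S_i-\mathbf S_i^*|^2$.*

*Proof.* Let $\mathbf D_i=\mathbf S_i-\mathbf S_i^*$ and $\mathbf h_i=\sum_jJ_{ij}\mathbf S_j^*$. Minimality gives $\mathbf h_i=|\mathbf h_i|\mathbf S_i^*$, and unit length gives $\mathbf S_i^*\cdot\mathbf D_i=-|\mathbf D_i|^2/2$. Hence

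$$
\mathcal H(\mathbf S)-E_0=\tfrac12\sum_i|\mathbf h_i||\mathbf D_i|^2-\sum_{\langle ij\rangle}J_{ij}\mathbf D_i\cdot\mathbf D_j .
$$

Each of the two terms is at most $\frac12\sum_iw_i|\mathbf D_i|^2$. ∎

A $\delta$-net is a set of rational unit vectors that comes within $\delta$ of every unit vector. Inverse stereographic projection of a cubic grid onto each hemisphere gives one with at most $q(\delta)=\max(1,C/\delta)^{n-1}$ elements. For $\delta\ge2$ a single vector is used.

### B. Level-dependent resolution

The cost of dynamic programming is set by the number of states on the longest separating lines. These lines contain few of the spins, so they can be given the coarsest nets. The shifted dissection used below is Arora's [13]. A nonuniform resolution on its lines has served to remove a logarithm for the Euclidean traveling salesman problem [14].

Let $K$ be the least integer with $2^K\ge\min(L,64/\varepsilon)$, and choose a shift $a\in\{0,\dots,2^K-1\}$. The *level* $\ell(i)$ of a site $i=(x,y)$ is the largest $\ell\le K$ such that $2^\ell$ divides $x-a$ or $y-a$. A spin of level $\ell$ is restricted to a net of resolution

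$$
\delta_\ell=\tfrac14\sqrt{\varepsilon2^K}\;2^{\ell-K}. \tag{3}
$$

By Lemma 1, this raises the minimum by at most $\Gamma(a)=\sum_iw_i\delta_{\ell(i)}^2$. A given site has level $\ell$ for at most a fraction $2^{1-\ell}$ of the shifts. The average of $\Gamma$ over shifts is thus at most

$$
2W\sum_{\ell=0}^K2^{1-\ell}\delta_\ell^2=\frac{\varepsilon W}{4}\sum_{\ell=0}^K2^{\ell-K}\le\frac{\varepsilon W}{2}. \tag{4}
$$

Extend the lattice by uncoupled sites, and assign each bond to one plaquette containing it. An *$\ell$-square* is a closed square of side $2^\ell$ whose corner coordinates are congruent to $a$ modulo $2^\ell$. Its boundary sites have level at least $\ell$.

For an $\ell$-square $Q$, let $V_Q$ be the least total energy of its plaquettes as a function of its boundary spins. For $\ell=0$ this is given. For $\ell\ge1$ it is the sum of the functions of the four quarters of $Q$, minimized over the spins on the cross separating them. This gives the following procedure.

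1. Choose the shift $a$ that minimizes $\Gamma(a)$, and construct the nets.
2. For $\ell=0,\dots,K$, tabulate $V_Q$ for the $\ell$-squares covering the lattice.
3. Minimize the sum of $V_Q$ over the $K$-squares with respect to their boundary spins.
4. Trace back a minimizer $\mathbf S$. Return it with the interval $[\mathcal H(\mathbf S)-\Gamma(a),\mathcal H(\mathbf S)]$, which contains $E_0$.

To bound the time, put $g=\log[2+1/(\varepsilon2^K)]$. The boundary and cross of an $\ell$-square contain fewer than $6\cdot2^\ell$ spins, all of level at least $\ell-1$. The logarithm of their number of joint states is at most

$$
6\cdot2^\ell\log q(\delta_{\ell-1})=O\big(2^\ell(K-\ell+1+g)\big)=O(2^Kg),
$$

since $K-\ell+1\le2^{K-\ell}$. There are $O(N)$ squares in all.

If $2^K\ge64/\varepsilon$, then $\delta_K\ge2$. Every spin of level $K$ then has a single allowed value, and step 3 is trivial. Otherwise $2^K\ge L$, four $K$-squares cover the lattice, and their $O(2^K)$ boundary spins are enumerated in time $2^{O(2^Kg)}$.

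For $\varepsilon\ge1/L$ one has $2^K\le128/\varepsilon$ and $g\le\log3$. For $\varepsilon<1/L$ one has $L\le2^K<2L$. In the first two cases of (2), therefore, $2^Kg=O(\Phi)$. A common denominator of all net points has $2^{O(\Phi)}$ bits, so exact arithmetic stays within the claimed time.

### C. Arbitrary accuracy

The third case of (2) follows from a known result [15]. Whether a polynomial of fixed degree in $k$ variables, with $\tau$-bit integer coefficients, has a real zero can be decided in time $2^{O(k)}\mathrm{poly}(\tau)$. The inequality $E_0\le E$ holds exactly when the quartic

$$
\sum_i(|\mathbf S_i|^2-1)^2+(\mathcal H+y^2-E)^2
$$

has a real zero. Bisection gives a feasible $E\le E_0+\varepsilon W/2$.

To find the spins, confine each spin component $x$ to an interval $[l,u]$ by adding $[(x-l)(u-x)-z^2]^2$, with a new variable $z$. Halve the intervals one at a time, keeping the system feasible. After $O(Nb)$ decisions each spin is known to within a small multiple of $\varepsilon$ and can be rounded to a rational unit vector. Moving each spin by at most $\varepsilon/4$ changes $\mathcal H$ by at most $\varepsilon W/2$. The total time is $2^{O(N)}\mathrm{poly}(\tau,b)$, which completes the proof of Theorem 1.

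## III. Embedded equations

A continuous spin can carry many bits, and it will be shown that two such signals can cross in constant area. A formula can then have many more clauses than the lattice has rows. Marx, Pilipczuk and Pilipczuk [16] exploited connections that carry many bits to rule out a square-root speedup for planar Steiner trees, with different gadgets.

### A. Row and column equations

The first step uses Karp's packing of equations into digits [17] and a greedy grouping of the kind used by Cygan *et al.* [18].

**Lemma 2.** *Given a formula with $m$ clauses and an integer $s\ge1$, put $M=18s+\lceil6m/s\rceil+1$. In time polynomial in $m$ and $s$ one can construct equations*

$$
\sum_{j=1}^M\alpha_{ij}\sigma_{ij}=0\quad(1\le i\le M),\qquad
\sum_{i=1}^M\beta_{ij}\sigma_{ij}=0\quad(1\le j\le M), \tag{5}
$$

*which have a solution $\sigma_{ij}=\pm1$ if and only if the formula is satisfiable. All coefficients are multiples of $2^{-8s}$, and their absolute values sum to at most $1/2$ in each equation.*

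*Proof.* Give each clause six signs. The signs $\sigma_1,\sigma_2,\sigma_3$ represent the variables in its literals, $\sigma_4,\sigma_5$ are slacks, and $\sigma_0$ is a reference. Impose

$$
\pm\sigma_1\pm\sigma_2\pm\sigma_3+\sigma_4+\sigma_5-\sigma_0=0,
$$

with minus signs for negated literals. Chain together the copies of each Boolean variable by equations $\sigma-\sigma'=0$, and do the same for the references. After a global reversal the references equal $+1$, and the clause equation can then be solved exactly when some literal is true. There are $6m$ unknowns and at most $5m$ equations. Each equation has at most six unknowns, and each unknown is in at most three equations.

Assign the equations one by one to $M$ columns, at most $s$ per column, so that equations sharing an unknown get different columns. At each step at most $5m/s$ columns are full and at most 12 are forbidden, so one is available.

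Next assign the unknowns to $M$ rows, at most $s$ per row, so that two unknowns occurring in the same column get different rows. At most $6m/s$ rows are full and at most $18s$ are forbidden, so this also succeeds.

Place each occurrence of an unknown in the cell given by the row of the unknown and the column of the equation. By the two rules, no cell is used twice. Let $\sigma_{ij}$ be an independent copy of the unknown for the occurrence in cell $(i,j)$. Each column now carries at most $s$ equations. Each row carries at most $2s$ equations, stating that the copies of its unknowns agree.

In each row or column, replace the equations $e_1=0,e_2=0,\dots$ by $\sum_k16^{-k}e_k=0$. The $e_k$ take integer values with $|e_k|\le6$. If the sum vanishes, the last nonzero $e_k$ would be divisible by 16, so all of them vanish. The coefficients are multiples of $16^{-2s}$, with absolute sum at most $6/15$. Unused cells get coefficient zero. ∎

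### B. Points and distances

Equations (5) are next expressed through local constraints on points of $\mathbb R^{n-1}$. Cell $(i,j)$ contains points $o_{ij},x_{ij},r_{ij},c_{ij}$ and $f^1_{ij},\dots,f^{n-2}_{ij}$, the last being absent for $n=2$. There are three groups of constraints.

(G1) The points $o$ of adjacent cells coincide, and so do the points $f^k$ for each $k$.

(G2) In each cell, $x,f^1,\dots,f^{n-2}$ are at distance $1$ from $o$ and at distance $\sqrt2$ from each other.

(G3) Let $A_{ij}=1+\sum_{j'\le j}\alpha_{ij'}\in[\frac12,\frac32]$, and read $r_{i0}$ as $o_{i1}$. Then

$$
A_{ij}r_{ij}-A_{i,j-1}r_{i,j-1}-\alpha_{ij}x_{ij}=0,\qquad r_{iM}=o_{iM}. \tag{6}
$$

The points $c_{ij}$ obey the analogous constraints along the columns, with $\beta$ in place of $\alpha$.

Each constraint involves one cell or two adjacent cells. It is either a *distance constraint* $|p-p'|=\sqrt d$ with $d\in\{1,2\}$, or an *affine constraint* $\mu_1p_1+\mu_2p_2+\mu_3p_3=0$ with bounded coefficients that sum to zero. An equality of two points is an affine constraint with two terms. An *$\eta$-solution* satisfies every constraint with error at most $\eta$.

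**Lemma 3.** *If (5) is solvable, then (G1)–(G3) have an exact solution in the unit ball. Otherwise they have no $\eta$-solution with $\eta\le c\,2^{-8s}/M$, for a constant $c>0$.*

*Proof.* Given a solution of (5), let $o=0$, let $f^1,\dots,f^{n-2},u$ be an orthonormal basis, and put $x_{ij}=\sigma_{ij}u$. Take $r_{ij}=A_{ij}^{-1}\sum_{j'\le j}\alpha_{ij'}x_{ij'}$, and define $c_{ij}$ likewise. All constraints hold, and all norms are at most one.

Conversely, take an $\eta$-solution and translate it so that $o_{11}=0$. By (G1), $o_{ij}=O(M\eta)$ and $f^k_{ij}=f^k_{11}+O(M\eta)$. By (G2), the Gram matrix of $x_{ij},f^1_{11},\dots,f^{n-2}_{11}$ is within $O(M\eta)$ of the identity.

Let $u\in\mathbb R^{n-1}$ be a unit vector orthogonal to all $f^k_{11}$. Since $M\eta$ is small, the $f^k_{11}$ are a nearly orthonormal basis of $u^\perp$. Hence $x_{ij}=\sigma_{ij}u+O(M\eta)$ for some signs $\sigma_{ij}$.

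The sum of (6) over $j$ telescopes and gives $\sum_j\alpha_{ij}x_{ij}=O(M\eta)$. Thus $\sum_j\alpha_{ij}\sigma_{ij}=O(M\eta)$. This number is a multiple of $2^{-8s}$, so it vanishes if $c$ is small enough. The columns are treated in the same way. ∎

### C. Embedding into continuous spins

The points are now represented by spins in a cap of small radius $t$, where the sphere is nearly flat.

Draw the incidence graph of points and constraints in the plane, cell by cell, with edges passing through fixed positions on the cell sides and only two edges through any crossing. The structure of a cell depends only on which sides of the array it touches. Finitely many cell drawings therefore suffice, and each edge has $O(1)$ crossings.

Put a spin on each point, and define an energy $F$ as the sum of the following terms.

*Affine constraints.* Replace the constraint by a small triangle with new spins at its corners, one on each incident edge. Its energy is $|\mu_1\mathbf U_1+\mu_2\mathbf U_2+\mu_3\mathbf U_3|^2$. For an equality the triangle reduces to one edge.

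*Distance constraints.* Use a triangle with spins $\mathbf U,\mathbf V$ on the two incident edges and a third spin $\mathbf P$ attached to nothing else. Its energy is

$$
t^{-2}|\mathbf U+\mathbf V-\lambda_d\mathbf P|^2,\qquad\lambda_d=2-dt^2/4. \tag{7}
$$

*Crossings.* Cut out a small disc. Place spins $\mathbf U,\mathbf V,\mathbf U',\mathbf V'$ in cyclic order where the edges meet its boundary, and a spin $\mathbf Q$ at its center. The energy is

$$
|\mathbf U+\mathbf V-2\mathbf Q|^2+|\mathbf U'+\mathbf V-2\mathbf Q|^2+|\mathbf U+\mathbf V'-2\mathbf Q|^2. \tag{8}
$$

The coupled pairs form a wheel with one rim edge missing, so there is no crossing among them. This is a continuous version of the crossover made of three exclusive-or gates [19].

*Wires.* Each remaining piece of an edge, with end spins $\mathbf U,\mathbf V$, contributes $|\mathbf U-\mathbf V|^2$.

The spins have unit length, so $F$ is a known constant plus a Hamiltonian of the form (1). It lives on a plane graph of bounded degree with $O(M^2)$ vertices, and its couplings are $O(t^{-2})$.

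**Lemma 4.** *Let $0<t\le\eta\le1/M$. If (G1)–(G3) have an exact solution in the unit ball, then $\min F=O(M^2t^4)$. If $\min F\le t^2\eta^2$, then they have an $O(\eta)$-solution.*

*Proof.* Both parts use the identities

$$
|\mathbf U+\mathbf V|^2=4-|\mathbf U-\mathbf V|^2,\qquad 4-\lambda_d^2=dt^2+O(t^4). \tag{9}
$$

For the first part, lift a point $p$ to the spin $\varphi(p)=(tp,\sqrt{1-t^2|p|^2})$. Assign $\varphi(p)$ to the spin of $p$ and to all spins along its edges. Where edges of $p$ and $p'$ cross, put $\mathbf Q=\varphi((p+p')/2)$.

The wire terms vanish. In each affine term and each term of (8), the first $n-1$ components of the vector vanish. The last component is $O(t^2)$, because the coefficients sum to zero. These terms are therefore $O(t^4)$.

In (7), $|\mathbf U-\mathbf V|^2=dt^2+O(t^4)$, so (9) gives $|\mathbf U+\mathbf V|=\lambda_d+O(t^4)$. With $\mathbf P$ parallel to $\mathbf U+\mathbf V$, the term is $O(t^6)$. Summing over the $O(M^2)$ terms proves the first part.

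For the second part, take a configuration with $F\le t^2\eta^2$. Each term is then at most $t^2\eta^2$. The ends of a wire differ by at most $t\eta$. Subtracting the vectors in (8) gives $|\mathbf U-\mathbf U'|\le2t\eta$ and $|\mathbf V-\mathbf V'|\le2t\eta$. Every triangle corner on an edge is thus within $O(t\eta)$ of the spin of the corresponding point. Hence the spins of the points obey the affine constraints with error $O(t\eta)$.

From (7), $\big||\mathbf U+\mathbf V|-\lambda_d\big|\le t^2\eta$. By (9), $|\mathbf U-\mathbf V|^2=dt^2+O(t^2\eta)$. The spins of the two points are therefore at distance $t\sqrt d+O(t\eta)$.

Let $\mathbf e$ be the spin of $o_{11}$. By (G1), (G2) and $M\eta\le1$, every spin $\mathbf S$ of a point occurring in a distance constraint is within $O(t)$ of $\mathbf e$. For these spins $1-\mathbf S\cdot\mathbf e=|\mathbf S-\mathbf e|^2/2=O(t^2)$. Projection onto $\mathbf e^\perp$ thus changes their distances by $O(t^2)=O(t\eta)$, and it does not increase the errors of the affine constraints. The projected spins, divided by $t$, form an $O(\eta)$-solution in $\mathbf e^\perp\cong\mathbb R^{n-1}$. ∎

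Choose $\eta=\Theta(2^{-8s}/M)$ and then $t=\Theta(\eta/M)$, both powers of two, with sufficiently small constant factors. Lemmas 2–4 give

$$
\begin{aligned}
\text{formula satisfiable}&\ \Longrightarrow\ \min F\le t^2\eta^2/4,\\
\text{formula unsatisfiable}&\ \Longrightarrow\ \min F>t^2\eta^2 .
\end{aligned} \tag{10}
$$

### D. From the plane to the lattice

The plane graph is transferred to the lattice by strong ferromagnetic bonds, as in minor embedding [20]. Each of the finitely many cell drawings can be traced on a $B\times B$ block, for a large constant $B$. Each spin $v$ becomes a tree $T_v$ of $O(1)$ sites, and the trees are disjoint. Each edge $uv$ becomes one bond between $T_u$ and $T_v$, with its original coupling. Bonds inside trees get coupling $\Lambda$, and all other bonds get zero.

Let $F'$ be the lattice energy, shifted by the known constant that makes it equal to $F$ when each tree is aligned. Then $\min F'\le\min F$.

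For a general configuration, let $D_v$ be the sum of $|\mathbf S-\mathbf S'|^2$ over the bonds of $T_v$. These bonds contribute $\Lambda D_v/2$ above their minimum, and every spin in $T_v$ is within $O(\sqrt{D_v})$ of a chosen root spin. Replacing all spins by their roots shows that

$$
F'\ge\min F+\sum_v\Big(\tfrac12\Lambda D_v-Ct^{-2}\sqrt{D_v}\Big)\ge\min F-O\!\left(\frac{M^2}{t^4\Lambda}\right).
$$

A power of two $\Lambda=\Theta(M^2t^{-6}\eta^{-2})$ makes the last term at most $t^2\eta^2/4$. The two cases of (10) then lead to values of $E_0$ on opposite sides of a known interval of length $t^2\eta^2/2$. Since $W=O(M^2\Lambda)$, this length divided by $W$ is

$$
\Omega\big(t^8\eta^4M^{-4}\big)=\Omega\big(2^{-96s}M^{-24}\big). \tag{11}
$$

The lattice has side $BM$. Its couplings are dyadic rationals with $O(s+\log M)$ bits, and rescaling them to integers leaves (11) unchanged.

## IV. Performance

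### A. Optimality at high accuracy

To prove Theorem 2, fix a small constant $\kappa_0\le1/2500$, and put $s=\lfloor\kappa_0b\rfloor$ and $\kappa=\kappa_0^2$. For large $L$ one has $s\ge\kappa_0b/2$. With $m\le\kappa Lb$ and $b\le L$, Lemma 2 gives $M\le30\kappa_0L+2$. Thus $BM\le L$ if $\kappa_0$ is small enough, and the sample can be padded with zero couplings.

Since $\log M\le\log L\le b/25$, the relative gap (11) is

$$
\Omega\big(2^{-(96/2500+24/25)b}\big)=\Omega\big(2^{-0.9984\,b}\big).
$$

For large $L$ this exceeds $2\cdot2^{-b}$, so an estimate within $2^{-b}W$ decides satisfiability. The couplings have $O(b)$ bits.

Given a formula with $m$ clauses, choose the least $L$ with $\kappa Lb(L)\ge m$. The growth condition on $b$ gives $Lb=O(m)$. Time $2^{o(Lb)}$ would therefore decide 3-SAT in time $2^{o(m)}$. Taking $b=L$ gives the claim for the exact problem and for all $\varepsilon\le2^{-L}$. This proves Theorem 2.

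For $\varepsilon\le L^{-25}$, Eq. (2) gives $\Phi=\Theta(L\min(b,L))$, so the upper and lower bounds match.

### B. Optimality at low accuracy

Theorem 3 needs an extensive number of gadgets with no accumulated error. These are built from frustrated rings.

Take a ring with sites $0,\dots,k-1$, coupling $-1$ between $k-1$ and $0$, and coupling $+1$ on the other bonds. The largest eigenvalue of its coupling matrix is $2\cos(\pi/k)$, with eigenspace spanned by $\cos(\pi j/k)$ and $\sin(\pi j/k)$. Its energy is thus at least $-k\cos(\pi/k)$, with equality exactly when

$$
\mathbf S_j=\mathbf u\cos(\pi j/k)+\mathbf v\sin(\pi j/k).
$$

Unit length of the spins forces $\mathbf u,\mathbf v$ to be orthonormal.

A 6-ring, the boundary of two adjacent plaquettes, therefore holds $\mathbf S_0$ and $\mathbf S_4$ at $120^\circ$. A 4-ring imposes $\mathbf S_0\perp\mathbf S_2$ and $\mathbf S_1=(\mathbf S_0+\mathbf S_2)/\sqrt2$. In this subsection a *wire* is a tree of bonds $+1$. The *excess* is the sum, over rings and wire bonds, of their energies above their individual minima.

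Put a 4-ring into each of the three triangles of the wheel in (8), joined to the corners by wires. At zero excess this imposes

$$
\sqrt2\,\mathbf Q=\mathbf U+\mathbf V=\mathbf U'+\mathbf V=\mathbf U+\mathbf V',\qquad\mathbf U\perp\mathbf V .
$$

This *orthogonal crossing* transmits both spins and forces them to be orthogonal, with no further restriction.

Given a formula, form an array with a row for each variable and a column for each clause. A cell has a horizontal truth value $x$ and vertical truth values $y$ above and $y'$ below. They must satisfy $y'=y\vee l$, where $l$ is the literal of $x$ in that clause, or false if there is none. In the top row $y$ must be false, and in the bottom row $y'$ must be true.

Two standard facts about 3-coloring are needed [21]. First, such a cell relation can be enforced by a connected graph of constant size. This graph contains a triangle of reference vertices, two of which define the colors $\mathsf T$ and $\mathsf F$, and vertices $x,y,y'$ confined to these two colors. Second, there is a connected plane crossover graph with four outer terminals, on which a coloring extends exactly when opposite terminals agree.

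Draw each cell graph with a wire for each vertex and a 6-ring for each edge, so that only wires cross. Lead the wires of $x$ and $\mathsf T$ to the left and right sides, those of $y$ and $\mathsf T$ to the top, and those of $y'$ and $\mathsf T$ to the bottom. Replace each crossing by the crossover graph, realized in the same way.

Now add $n-2$ wires within the cell, each crossing every other wire at least once, and make all the new crossings orthogonal crossings. At zero excess the added wires carry orthonormal vectors, which confine the color wires to a plane. (Reference spins are also used to lower the dimension in Ref. [8].) By connectedness, the color wires then take only three directions, $120^\circ$ apart, and these form a proper coloring. Conversely, every proper coloring extends to a configuration of zero excess.

There are finitely many cell types. Each can be laid out in a lattice block of one fixed size, with couplings in $\{0,\pm1\}$. Join corresponding wire ends of adjacent blocks by bonds $+1$. A satisfiable formula gives zero total excess, by using the same directions in all blocks.

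By compactness, there is $\theta>0$ such that a block of excess below $\theta$ has every spin within $1/10$ of a configuration of zero excess. Take $\theta$ so small that a joining bond of excess below $\theta$ also has its ends within $1/10$. Call a cell *bad* if its block or one of its joining bonds has excess at least $\theta$. Total excess $X$ allows at most $2X/\theta$ bad cells.

In a good cell, a nearby configuration of zero excess defines values $x,y,y'$ that obey the cell relation. On each side, the distance between the signal end and the $\mathsf T$ end is at most $1/5$ for a true signal and at least $\sqrt3-1/5$ for a false one. Across the joining bonds this distance changes by at most $1/5$. Adjacent good cells therefore agree on their shared truth value.

Give each variable whose row is entirely good the value found in that row, and set the others arbitrarily. A clause is satisfied if its column and the rows of its variables are entirely good. Each bad cell thus accounts for at most $\Delta+1$ violated clauses. If every assignment violates $\rho m$ clauses, then

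$$
X\ge\frac{\theta\rho m}{2(\Delta+1)} .
$$

The sample has side $L=\Theta(m)$ and $W=O(m^2)$. The energy at zero excess is known, so an estimate with $\varepsilon=c/m$, for a small constant $c$, distinguishes the two cases. Time $2^{o(\min(L,1/\varepsilon))}\mathrm{poly}(L)$ would then be $2^{o(m)}$. This proves Theorem 3.

### C. Comparison with genetic embedded matching

For $|J_{ij}|\le1$, including the bimodal samples of Ref. [3], Theorem 1 determines the total ground-state energy to within any fixed inverse power of $L$ in time $2^{O(L\log L)}$. It does so for every sample and with a certificate. At this accuracy, the growth $\exp[(L/L_0)^2]$ fitted for GEM is not forced by the problem. For general couplings, Theorem 2 shows that an exponent proportional to $L^2$ does become necessary once of order $L$ bits are demanded.

Under the randomized versions of the hypotheses, the same reductions apply to stochastic searches with any fixed success probability, since runs can be repeated and their energies compared. No refinement of GEM can then improve the worst-case exponent by more than a constant factor in the ranges where the bounds match.

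GEM applies to all planar graphs, and so does the high-accuracy law. By Lemma 1 a uniform net of resolution $\sqrt{\varepsilon/2}$ suffices, and dynamic programming on planar separators [22] takes time $2^{O(b\sqrt N)}$, up to polynomial factors. Section II C does not use the lattice structure. Together with Theorem 2, this gives the optimal cost $2^{\Theta(\min(b\sqrt N,\,N))}$ for planar graphs when $b\ge13\log N$.

## V. Conclusions

Multiscale dissection computes certified ground states of two-dimensional $O(n)$ spin glasses in time $2^{O(\Phi)}$, up to polynomial factors. The exponent is optimal under Gap-ETH for $\varepsilon\ge1/L$ and under ETH for $\varepsilon\le L^{-25}$. In the second range, each further bit of accuracy adds of order $L$ to the exponent, until the exponent reaches the order of the volume. The mechanism is that continuous signals can cross in constant area, so that a line of $L$ spins transmits of order $Lb$ bits.

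For $L^{-25}<\varepsilon<1/L$, the bounds $2^{\Omega(L)}$ and $2^{O(L\log L)}$ do not always meet. The samples of Theorem 2 have widely varying couplings, and whether the exact $\pm J$ problem is equally hard remains open. All bounds are asymptotic and refer to the worst case. The algorithm has not been implemented, and no advantage over GEM at currently simulated sizes is claimed.
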